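\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{{\rm e}}
\newcommand{\dd}{\,{\rm d}}

\begin{document}
\title{Large mass self-similar solutions of the parabolic-parabolic
Keller--Segel model: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Biler, Corrias and Dolbeault proved that the parabolic-parabolic Keller--Segel
system in the plane has positive self-similar solutions of any mass if the
relaxation time $\tau$ of the chemoattractant is large, and they described the
set of these solutions. We give a short proof of their theorem, radial symmetry
included, which imports no earlier result on the system. Its main step is an
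explicit two-sided comparison of each profile with a solution of Liouville's
equation. The same comparison shows that masses above $8\pi$ occur exactly when
$\tau>1/2$.

\medskip\noindent
{\bf Keywords} Keller--Segel model $\cdot$ chemotaxis $\cdot$ self-similar
solution $\cdot$ critical mass $\cdot$ Liouville equation

\noindent
{\bf Mathematics Subject Classification} 35B30 $\cdot$ 35K40 $\cdot$ 35K57
$\cdot$ 35J60
\end{abstract}

\section{Introduction}

The Keller--Segel model \cite{KS} describes cells which diffuse and, at the same
time, climb the gradient of a chemical that they produce. In its simplest form,
the cell density $n$ and the concentration $c$ of the chemical solve
\begin{equation}\label{KS}
n_t=\Delta n-\nabla\cdot(n\,\nabla c)\,,\qquad \tau\,c_t=\Delta c+n\,,
\qquad t>0\,,\ x\in\R^2\,.
\end{equation}
In the parabolic-elliptic case $\tau=0$, the mass $8\pi$ separates global
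existence from blowup \cite{BDP}. When $\tau>0$, solutions of mass below $8\pi$
are still global \cite{CC} (see \cite{H} for the mass $8\pi$), but a larger mass
does not force blowup. This can be seen on \emph{forward self-similar solutions}
\begin{equation}\label{SS}
n(t,x)=\frac1t\,u\Big(\frac x{\sqrt t}\Big)\,,\qquad
c(t,x)=v\Big(\frac x{\sqrt t}\Big)\,,
\end{equation}
whose profiles are governed, in the variable $\xi=x/\sqrt t$, by
\begin{align}
&\Delta u-\nabla\cdot\big(u\,\nabla v-\tfrac12\,\xi\,u\big)=0\,,\label{u}\\
&\Delta v+\tfrac\tau2\,\xi\cdot\nabla v+u=0\,.\label{v}
\end{align}
From now on $\tau>0$ (see Remark~\ref{rk:0} for $\tau=0$). A \emph{positive
solution} is a pair $(u,v)$ of $C^2(\R^2)$ functions which tend to $0$ at
infinity and solve \eqref{u}--\eqref{v}, with $u>0$. Its \emph{mass} is
$M=\int_{\R^2}u\dd\xi$.

\medskip
Let us review what is known. Radial solutions were constructed in
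\cite{B98,MMY}. Naito, Suzuki and Yoshida \cite{NSY} showed, by a Liouville type
theorem and the method of moving planes, that all positive solutions are radial.
They proved that these form a one-parameter family, whose concentration they
analyzed with the blowup theory of Brezis and Merle \cite{BM}, and that for
$\tau\le1/2$ the masses fill the interval $(0,8\pi)$. Upper bounds on the mass
for larger $\tau$ are due to Biler \cite{B06}.

Biler, Corrias and Dolbeault \cite{BCD} discovered that the mass can be
arbitrarily large, and obtained Theorem~\ref{T1} below. They take the reduction
to the radial case from \cite{NSY}. They then derive a series of estimates on
cumulated densities, treating $\tau\le1$ and $\tau>1$ separately, and identify
the limiting mass by extracting a subsequence and passing to the limit in a
moment identity.

Later, Biler, Guerra and Karch \cite{BGK} built solutions of large mass by a
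fixed point argument for \eqref{KS}. This gives existence for large $\tau$, but
does not describe the set of all profiles. Uniqueness for a given mass and large
time behavior, in part of the range $M<8\pi$, are studied in \cite{CEM,CM}.

\medskip
Our purpose is to give a simpler proof of the whole of \cite[Th.~1]{BCD}, which
we state as follows.

\begin{theorem}\label{T1}
\begin{itemize}
\item[\rm(i)] For any $\tau>0$ and $a>0$ there is exactly one positive solution
with $u(0)=2a$. Both $u$ and $v$ are positive, radial and decreasing, with
Gaussian decay. We denote the mass by $M(a,\tau)$.
\item[\rm(ii)] For fixed $\tau$ and $a\to\infty$, we have $M(a,\tau)\to8\pi$,
$u\rightharpoonup8\pi\,\delta_0$ in the sense of measures, and
$v(0)=\|v\|_{L^\infty}\to\infty$.
\item[\rm(iii)] The number $M^*(\tau):=\sup_{a>0}M(a,\tau)$ is finite. Each
$M\in(0,8\pi)$ is the mass of a positive solution. If $M^*(\tau)>8\pi$, so is
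each $M\in(0,M^*(\tau)]$, and there are at least two positive solutions for each
$M\in(8\pi,M^*(\tau))$.
\item[\rm(iv)] For each $M>0$ there is a $\tilde\tau(M)\ge0$ such that a
positive solution of mass $M$ exists for all positive $\tau\ge\tilde\tau(M)$. If
$M<8\pi$, one can take $\tilde\tau(M)=0$. If $M>8\pi$, then necessarily
$\tilde\tau(M)>1/2$.
\end{itemize}
\end{theorem}

The simplification comes from one observation. The ratio of $u$ to the explicit
solution of Liouville's equation with the same value at the origin lies between
two bounded functions, which do not depend on $a$ and equal $1$ at the origin.
The limit $a\to\infty$ is then a matter of dominated convergence. No compactness
argument, no separate upper bound on the mass and no distinction between
$\tau\le1$ and $\tau>1$ is needed. Beyond calculus, we use only the contraction
principle.

Section~\ref{S2} proves radial symmetry. In Section~\ref{S3} the problem is
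turned into an integral equation, and more precise results are stated. The
\emph{a priori} estimates are collected in Section~\ref{S4}, the proofs are
completed in Section~\ref{S5}, and Section~\ref{S6} contains some comments.

\section{Symmetry of positive forward self-similar solutions}\label{S2}

The following result is due to \cite{NSY}. The proof below combines two
classical tools: a logarithmic Caccioppoli inequality, and Aleksandrov's
reflection principle for parabolic equations (see \cite{V}). To the best of our
recollection, reflecting the time-dependent solution rather than its profile is
also the device of \cite{NS,NSY}, and we claim no novelty for it. Note that no
plane has to be moved, and no decay rate is needed.

\begin{lemma}\label{L1}
If $(u,v)$ is a positive solution, then $u=\sigma\,\e^{v-|\xi|^2/4}$ for a
constant $\sigma>0$, and $v$ is positive, radial and nonincreasing.
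\end{lemma}

\begin{proof}
Set $\rho=\e^{v-|\xi|^2/4}\in L^1(\R^2)$ and $h=\log(u/\rho)$. Equation
\eqref{u} reads $\nabla\cdot(\rho\,\e^h\,\nabla h)=0$, that is,
$\rho\,|\nabla h|^2=-\nabla\cdot(\rho\,\nabla h)$. Multiply by $\eta^2$, where
$\eta$ is a cutoff function equal to $1$ for $|\xi|\le R$, with
$|\nabla\eta|\le1/R$. An integration by parts and the Cauchy--Schwarz inequality
give
\[
\int_{\R^2}\rho\,\eta^2\,|\nabla h|^2\dd\xi
\le4\int_{\R^2}\rho\,|\nabla\eta|^2\dd\xi\le\frac4{R^2}\int_{\R^2}\rho\dd\xi\,.
\]
Letting $R\to\infty$, we see that $h$ is constant. Next, by \eqref{v}, $v$ has
no local minimum. Since it tends to $0$ at infinity, it is positive.

Now let $|p|>|q|$ and $H=\{x:|x-p|\le|x-q|\}$. This half-plane lies at a
distance $\lambda>0$ from the origin, and the mirror image $x^*$ of $x\in H$ in
$\partial H$ satisfies $|x^*|\le|x|$. With $n$ and $c$ given by \eqref{SS}, put
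$z(t,x)=c(t,x)-c(t,x^*)$ on $(0,1]\times H$. Since
$n=\sigma\,t^{-1}\,\e^{c-|x|^2/4t}$, we have on this set
\[
n(t,x)\le L:=4\,\sigma\,\lambda^{-2}\,\e^{\|v\|_{L^\infty}}
\qquad\mbox{and}\qquad n(t,x^*)\ge n(t,x)\,\e^{-z}\,.
\]
Hence, wherever $z>0$,
\[
\tau\,z_t-\Delta z=n(t,x)-n(t,x^*)\le n(t,x)\,(1-\e^{-z})\le L\,z\,.
\]
Moreover $z=0$ on $\partial H$, and $z\le v(x/\sqrt t)$, which tends to $0$
uniformly as $t\to0$ or $|x|\to\infty$ because $|x|\ge\lambda$. Fix $k>L/\tau$.
If $z$ were positive somewhere, $\e^{-kt}z$ would have a positive maximum at a
point with $0<t\le1$ and $x\notin\partial H$. There $z_t\ge k\,z$ and
$\Delta z\le0$, so that $\tau\,k\le L$, a contradiction. Thus
$v(p)-v(q)=z(1,p)\le0$. By continuity, $v(p)\le v(q)$ whenever $|p|\ge|q|$.
\end{proof}

\section{An integral equation and main results}\label{S3}

Given a positive solution, let $a=u(0)/2$ and $y=|\xi|^2/4$, and write
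\[
u(\xi)=U(y)\,,\qquad v(\xi)=v(0)-w(y)\,,\qquad
s(y)=y\,w'(y)=-\tfrac12\,\xi\cdot\nabla v\,.
\]
Then $w\ge0$, $s(0)=0$ and $\Delta v=-s'$. Lemma~\ref{L1} and \eqref{v} give
\begin{equation}\label{ode}
U=2a\,\e^{-y-w}\,,\qquad s'+\tau\,s=U\,.
\end{equation}
The second equation means that $s(y)=\int_0^y\e^{-\tau(y-z)}\,U(z)\dd z$. With
$z=\theta\,y$ and $\ell(\theta):=\theta+(1-\theta)\,\tau$, the problem becomes
\begin{equation}\label{IE}
w'(y)=2a\int_0^1\e^{-\ell(\theta)\,y-w(\theta y)}\dd\theta\,,\qquad w(0)=0\,,
\end{equation}
and the mass is
\begin{equation}\label{mass}
M(a,\tau)=4\pi\int_0^\infty U\dd y=8\pi\,a\int_0^\infty\e^{-y-w(y)}\dd y\,.
\end{equation}

\begin{proposition}\label{P1}
For any $a>0$ and $\tau>0$, equation \eqref{IE} has a unique solution
$w\in C^1[0,\infty)$. It is increasing and belongs to $C^\infty[0,\infty)$. The
function $M(a,\tau)$ defined by \eqref{mass} is continuous in $(a,\tau)$.
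\end{proposition}

If $\ell$ is replaced by $0$, then \eqref{IE} has the explicit solution
$W(y)=2\log(1+a\,y)$, that is,
\begin{equation}\label{W}
W'(y)=\frac{2a}{1+a\,y}=2a\int_0^1\e^{-W(\theta y)}\dd\theta\,.
\end{equation}
The corresponding density
\[
B_a(\xi):=2a\,\e^{-W(y)}=\frac{2a}{(1+a\,|\xi|^2/4)^2}=a\,B_1(\sqrt a\,\xi)
\]
solves Liouville's equation $-\Delta\log B_a=B_a$ and has mass $8\pi$. We set
$\kappa:=\max\{1,\tau\}$.

\begin{theorem}\label{T2}
Every positive solution with $u(0)=2a$ satisfies
\begin{equation}\label{main}
\e^{-|\xi|^2/4}\le\frac{u(\xi)}{B_a(\xi)}
\le\e^{2\sqrt\kappa\,|\xi|-|\xi|^2/4}\le\e^{4\kappa}\qquad\mbox{on }\R^2\,.
\end{equation}
\end{theorem}

The next result is a by-product. Its ``if'' part is not needed for
Theorem~\ref{T1}.

\begin{theorem}\label{T3}
We have $M^*(\tau)>8\pi$ if and only if $\tau>1/2$. More precisely,
$M(a,\tau)<8\pi$ for all $a$ if $\tau\le1/2$, while $M(a,\tau)>8\pi$ for all
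large $a$ if $\tau>1/2$.
\end{theorem}

\section{Qualitative properties of $w$}\label{S4}

In this section $w$ is a smooth solution of \eqref{IE}, so that $w'>0$ and
$w\ge0$. The functions $U=2a\,\e^{-y-w}$ and $s=y\,w'$ satisfy \eqref{ode}, and
therefore
\begin{equation}\label{U}
y\,U'+s\,U=-\,y\,U\,.
\end{equation}

\subsection{Preliminary estimates}

Dropping $w$ from the right hand side of \eqref{IE}, we get
\begin{equation}\label{decay}
w'(y)\le2a\int_0^1\e^{-\ell(\theta)\,y}\dd\theta\le2a\,\e^{-\min\{1,\tau\}\,y}\,.
\end{equation}
Integration in $y$ yields $w(\infty)\le2a\,I(\tau)$, where
$I(\tau):=\int_0^1\ell(\theta)^{-1}\dd\theta=\frac{\log\tau}{\tau-1}$ and
$I(1)=1$. By \eqref{mass},
\begin{equation}\label{Mbounds}
8\pi\,a\,\e^{-2a\,I(\tau)}\le M(a,\tau)\le8\pi\,a\,.
\end{equation}
This is the large mass estimate of \cite[Sec.~2]{BCD}, obtained in the same way.

\subsection{Comparison with Liouville's equation}

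\begin{lemma}\label{L2}
For all $y>0$, we have $\e^{-\kappa y}\,W'\le w'\le W'$. In particular,
\begin{equation}\label{wW}
s<2\qquad\mbox{and}\qquad 0\le W-w\le4\sqrt{\kappa\,y}\,.
\end{equation}
\end{lemma}

\begin{proof}
Consider the quantity
\[
E:=y^2\,\big(w''+\tfrac12\,w'^{\,2}\big)=y\,s'-s+\tfrac12\,s^2\,,
\]
which vanishes when $w$ is replaced by $W$. We have $E(0)=0$ and
$E'=y\,s''+s\,s'$. Inserting $U=s'+\tau\,s$ in the left hand side of \eqref{U},
we find
\[
E'+\tau\,(y\,s'+s^2)=-\,y\,U<0\,.
\]
As $E\le y\,s'+s^2$, it follows that $(\e^{\tau y}E)'<0$, so $E<0$ for $y>0$. In
other words $(1/w')'>1/2$. Since $w'(0)=2a$, this gives $w'\le W'$, and hence
$w\le W$.

Now use $w\le W$ and $\ell\le\kappa$ in \eqref{IE}. By \eqref{W}, the result is
$w'\ge\e^{-\kappa y}\,W'$.

Finally, $W'<2/y$ and $1-\e^{-t}\le\min\{1,t\}\le\sqrt t$. Therefore $s<2$ and
$0\le W'-w'\le2\sqrt{\kappa/y}$, which we integrate.
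\end{proof}

The bound $w'\le W'$ also follows from the sharper, case by case estimates of
\cite[Sec.~4.2]{BCD}. What shortens the proof is to put it back into \eqref{IE},
where it produces the matching bound from the other side.

\subsection{An identity for the mass}

We repeat a computation of \cite{B06,BCD}. Let $m(y)=\int_0^yU\dd z$ and
$\mu=m(\infty)=M(a,\tau)/(4\pi)$. Integrating \eqref{U} gives
$\mu=\int_0^\infty(y+s)\,U\dd y$. On the other hand,
$\mu^2/2=\int_0^\infty m\,U\dd y$, and $m-s=\tau\int_0^ys\dd z$ by \eqref{ode}.
Hence
\begin{equation}\label{id}
\tfrac12\,\mu\,(\mu-2)=\int_0^\infty U\,G\dd y\,,\qquad
G(y):=\int_0^y\big(\tau\,s(z)-1\big)\dd z\,.
\end{equation}
If $\tau\le1/2$, then $G<0$ because $s<2$. Thus
\begin{equation}\label{small}
M(a,\tau)<8\pi\qquad\mbox{for all }a>0\mbox{ and }\tau\le1/2\,.
\end{equation}

\section{Proofs}\label{S5}

\subsection{Proof of Proposition~\ref{P1}}

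Any solution of \eqref{IE} has $w'>0$, so $0\le w\le2a\,y$. For $k\ge4a$, let
$X$ be the complete metric space of continuous functions $w\ge0$ on $[0,\infty)$
for which the Bielecki norm $\|w\|=\sup_y\e^{-ky}\,|w(y)|$ is finite. The
solutions of \eqref{IE} are the fixed points in $X$ of
\[
\mathcal Tw(y)=2a\int_0^y\!\int_0^1\e^{-\ell(\theta)\,z-w(\theta z)}\dd\theta\dd z\,.
\]
We have $0\le\mathcal Tw\le2a\,y$. Since $t\mapsto\e^{-t}$ is $1$-Lipschitz on
$[0,\infty)$,
\[
|\mathcal Tw_1-\mathcal Tw_2|(y)\le2a\,\|w_1-w_2\|\int_0^y\e^{kz}\dd z
\le\tfrac12\,\e^{ky}\,\|w_1-w_2\|\,.
\]
So $\mathcal T$ is a contraction of $X$, uniformly for $a\le k/4$ and $\tau>0$.
It is continuous in the parameters, as $|\partial_a\mathcal Tw|\le2y$ and
$|\partial_\tau\mathcal Tw|\le a\,y^2$. Its unique fixed point therefore depends
continuously on $(a,\tau)$, and so does \eqref{mass}, by dominated convergence.
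Lastly, by \eqref{IE}, $w\in C^j[0,\infty)$ implies $w\in C^{j+1}[0,\infty)$.
\qed

\subsection{Proof of Theorem~\ref{T2}}

We have $u/B_a=\e^{W-w-y}$ with $y=|\xi|^2/4$. Apply \eqref{wW}, and note that
$4\sqrt{\kappa\,y}-y\le4\kappa$. \qed

\subsection{Proof of Theorem~\ref{T1}}

(i) By Sections~\ref{S2} and~\ref{S3}, a positive solution with $u(0)=2a$ must be
\[
u(\xi)=2a\,\e^{-y-w(y)}\,,\qquad v(\xi)=w(\infty)-w(y)\,,\qquad y=|\xi|^2/4\,,
\]
where $w$ is given by Proposition~\ref{P1}. Conversely, these formulas define
smooth, positive, radially decreasing functions, with Gaussian decay by
\eqref{decay}. They solve \eqref{u} because
$\nabla u=u\,\nabla v-\frac12\,\xi\,u$, and \eqref{v} because of \eqref{ode}.

\smallskip
(ii) Let $f$ be bounded and continuous on $\R^2$, and $q_a=u/B_a$. By
\eqref{main}, we have $q_a\le\e^{4\kappa}$, and $q_a(\zeta/\sqrt a)\to1$ as
$a\to\infty$ for each $\zeta\in\R^2$. By dominated convergence,
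\[
\int_{\R^2}f\,u\dd\xi
=\int_{\R^2}f\Big(\frac\zeta{\sqrt a}\Big)\,q_a\Big(\frac\zeta{\sqrt a}\Big)\,
B_1(\zeta)\dd\zeta\longrightarrow8\pi\,f(0)\,.
\]
The choice $f=1$ gives the limit of the mass. By \eqref{wW},
$v(0)\ge w(1)\ge2\log(1+a)-4\sqrt\kappa\to\infty$.

\smallskip
(iii) The function $M(\cdot,\tau)$ is continuous on $(0,\infty)$. It tends to
$0$ as $a\to0$ by \eqref{Mbounds}, and to $8\pi$ as $a\to\infty$. So it is
bounded and takes every value in $(0,8\pi)$. If $M^*(\tau)>8\pi$, the supremum
is attained at some $a^*$. Every value in $(0,M^*(\tau)]$ is then taken on
$(0,a^*]$, and every value in $(8\pi,M^*(\tau))$ is taken again on
$(a^*,\infty)$.

\smallskip
(iv) For $M<8\pi$, this is contained in (iii). Taking $a=1/(2I(\tau))$ in
\eqref{Mbounds}, we get
\[
M^*(\tau)\ge\frac{4\pi}{\e}\,\frac{\tau-1}{\log\tau}\longrightarrow\infty
\qquad\mbox{as }\tau\to\infty\,.
\]
For $M\ge8\pi$, we therefore have $M^*(\tau)>M$ for all large $\tau$, and (iii)
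applies. If $M>8\pi$, then $\tilde\tau(M)>1/2$ by \eqref{small}. \qed

\begin{remark}\label{rk:0}
As in \cite{BCD}, the value $\tilde\tau(M)=0$ stands for ``every $\tau>0$''.
Indeed, for $\tau=0$ there is no positive solution, since $v$ would be a
bounded, nonconstant superharmonic function in the plane. If the decay of $v$ is
not required, Proposition~\ref{P1} and Lemma~\ref{L2} hold for $\tau=0$ with the
same proofs, and the pairs $(U,-w)$ give profiles of every mass in $(0,8\pi)$.
\end{remark}

\begin{remark}
For $M>8\pi$ there is a least admissible $\tilde\tau(M)$. Indeed, by
\eqref{main}, the limit $M(a,\tau)\to8\pi$ is uniform for $\tau\le T$. Together
with \eqref{Mbounds}, \eqref{small} and continuity, this shows that
$\{(a,\tau):\tau\le T,\ M(a,\tau)=M\}$ is compact for every $T$. So the values of
$\tau$ for which the mass $M$ occurs form a closed subset of $\R$.
\end{remark}

\subsection{Proof of Theorem~\ref{T3}}

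In view of \eqref{small}, let $\tau>1/2$. Choose $\delta>0$ such that
$\gamma:=2\,\tau\,\e^{-\kappa\delta}-1>0$. On $[0,\delta]$, Lemma~\ref{L2} gives
$\tau\,s\ge(1+\gamma)\,a\,y/(1+a\,y)$, whence
\[
G(y)\ge\gamma\,y-\frac{1+\gamma}a\,\log(1+a\,y)\,.
\]
For $y>\delta$ we only use $G(y)\ge-\,y$. We insert these bounds in \eqref{id}
and estimate $U$ by \eqref{main}, from below in the positive term and from above
in the two negative ones. With $x=a\,y$, we obtain
\[
\frac a4\,\mu\,(\mu-2)\ge
\gamma\,\e^{-\delta}\int_0^{a\delta}\frac{x\dd x}{(1+x)^2}
-(1+\gamma)\,\e^{4\kappa}\int_0^\infty\frac{\log(1+x)}{(1+x)^2}\dd x
-\int_\delta^\infty\e^{4\sqrt{\kappa y}-y}\,\frac{{\rm d}y}y\,.
\]
The first term tends to $\infty$ with $a$, while the other two are finite and do
not depend on $a$. Hence $\mu>2$, that is $M(a,\tau)>8\pi$, for all large $a$.
\qed

\section{Conclusions}\label{S6}

Once symmetry is known, Theorem~\ref{T1} rests on comparing the solution of
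\eqref{IE} with two explicit functions. Comparison with $0$ gives
\eqref{Mbounds}, and with it the small and the large masses. Comparison with $W$
gives the concentration at $8\pi$ and the role of $\tau=1/2$. We have not tried
to recover the finer explicit bounds on $M(a,\tau)$ of \cite[Th.~2]{BCD}, which
are not part of Theorem~\ref{T1}.

In \cite[Th.~4]{BCD}, two numbers $\tau^*\le\tau^{**}$ are introduced, with
$M^*=8\pi$ for $\tau\le\tau^*$ and $M^*>8\pi$ for $\tau>\tau^{**}$, and the
authors ask whether they coincide. By Theorem~\ref{T3}, both can be taken equal
to $1/2$; we have not found this in the literature. In particular, the strict
inequality $\tau^*>1/2$ stated in the arXiv version of \cite{BCD} cannot hold,
and the numerical value $\tau^*\in(0.62,0.64)$ reported there is not the true
threshold. A likely explanation is that, for $\tau$ near $1/2$, the mass exceeds
$8\pi$ only for very large $a$, and then by a very small amount. Our argument
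does not determine the exact number of solutions with a given mass above $8\pi$.

\begin{thebibliography}{99}\small

\bibitem{B98} P.~Biler, Local and global solvability of some parabolic systems
modelling chemotaxis, Adv. Math. Sci. Appl. 8 (1998), 715--743.

\bibitem{B06} P.~Biler, A note on the paper of Y.~Naito: ``Asymptotically
self-similar solutions for the parabolic system modelling chemotaxis'', Banach
Center Publ. 74 (2006), 33--40.

\bibitem{BCD} P.~Biler, L.~Corrias, J.~Dolbeault, Large mass self-similar
solutions of the parabolic-parabolic Keller--Segel model of chemotaxis, J. Math.
Biol. 63 (2011), 1--32. Numbering refers to arXiv:0908.4493.

\bibitem{BGK} P.~Biler, I.~Guerra, G.~Karch, Large global-in-time solutions of
the parabolic-parabolic Keller--Segel system on the plane, arXiv:1401.7650.

\bibitem{BDP} A.~Blanchet, J.~Dolbeault, B.~Perthame, Two-dimensional
Keller--Segel model: optimal critical mass and qualitative properties of the
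solutions, Electron. J. Differential Equations (2006), No.~44.

\bibitem{BM} H.~Brezis, F.~Merle, Uniform estimates and blow-up behavior for
solutions of $-\Delta u=V(x)\e^u$ in two dimensions, Comm. Partial Differential
Equations 16 (1991), 1223--1253.

\bibitem{CC} V.~Calvez, L.~Corrias, The parabolic-parabolic Keller--Segel model
in $\R^2$, Commun. Math. Sci. 6 (2008), 417--447.

\bibitem{CM} K.~Carrapatoso, S.~Mischler, Uniqueness and long time asymptotics
for the parabolic-parabolic Keller--Segel equation, arXiv:1406.6006.

\bibitem{CEM} L.~Corrias, M.~Escobedo, J.~Matos, Existence, uniqueness and
asymptotic behavior of the solutions to the fully parabolic Keller--Segel system
in the plane, arXiv:1403.2550.

\bibitem{H} T.~Hosono, Global existence for the fully parabolic Keller--Segel
system with critical mass on the plane, arXiv:2602.03768.

\bibitem{KS} E.~F.~Keller, L.~A.~Segel, Initiation of slime mold aggregation
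viewed as an instability, J. Theoret. Biol. 26 (1970), 399--415.

\bibitem{MMY} Y.~Mizutani, N.~Muramoto, K.~Yoshida, Self-similar radial
solutions to a parabolic system modelling chemotaxis via variational method,
Hiroshima Math. J. 29 (1999), 145--160.

\bibitem{NS} Y.~Naito, T.~Suzuki, Radial symmetry of self-similar solutions for
semilinear heat equations, J. Differential Equations 163 (2000), 407--428.

\bibitem{NSY} Y.~Naito, T.~Suzuki, K.~Yoshida, Self-similar solutions to a
parabolic system modeling chemotaxis, J. Differential Equations 184 (2002),
386--421.

\bibitem{V} J.~L.~V\'azquez, The Porous Medium Equation: Mathematical Theory,
Oxford University Press, 2007.

\end{thebibliography}
\end{document}
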